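\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\bV}{\mathbf V}
\newcommand{\be}{\mathbf e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Strange attractors by stirring]{Strange attractors for the
Oberbeck--Boussinesq model by stirring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vakulenko's theorem states that the two dimensional Oberbeck--Boussinesq
equations reproduce any finite dimensional vector field, up to a
$C^1$-small error, on a locally attracting invariant manifold. We give a
short self-contained proof. A steady flow stirs finitely many compartments
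and keeps the temperature of each almost uniform. The spectral gap then
comes from the Poincar\'e inequality, and no eigenfunction is computed.
One invariant manifold suffices, and time is not rescaled.
\end{abstract}

\maketitle

\section{Introduction}

Ruelle and Takens \cite{RT} proposed that strange attractors are
responsible for turbulence. Vakulenko \cite{V} showed that the
Oberbeck--Boussinesq (OB) equations in a rectangle contain every kind of
hyperbolic dynamics, if the heat source and some other parameters are
chosen suitably. The aim of this paper is a simpler proof of his theorem.
Related results for Marangoni convection are in \cite{VM,VS}. For a
particular forced Navier--Stokes flow, chaos was recently established with
computer assistance \cite{Cad}.

The theorem is stated in terms of Pol\'a\v cik's realization of vector
fields (RVF) \cite{Pol}. We keep the general plan of \cite{V}, which is to
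reduce the OB equations to a quadratic system
\begin{equation}\label{quad}
 \dot X=K(X)+MX+f,\qquad X\in\R^N,
\end{equation}
where $K$ is fixed and the heat source controls the matrix $M$ and the
vector $f$. The hard part is to produce $N$ slow modes, for arbitrary $N$,
while all other modes decay. In \cite{V} the fluid is near rest, and a
temperature profile is tuned so that $N$ convective modes become neutral
together. This takes a long asymptotic analysis of a non-self-adjoint
boundary value problem. Explicit eigenfunctions are then used to study $K$
and $M$, and further reductions are imported from \cite{VS,VGW}.

We obtain the slow modes from stirring instead. Take $N$ polygons in the
fluid. Stir their interiors and their common exterior by a fast cellular
flow, and leave a layer of width about $d$ along their boundaries
unstirred. The $N$ temperatures of the polygons relax at rates
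$O(d^{-1})$, and everything else relaxes at a rate of order at least
$d^{-2}$. No tuning is needed, since the rates $O(d^{-1})$ can be absorbed
in the free matrix $M$. The form $K$ can be read from the picture: the heat
carried across a common side of two polygons is the product of a fluid flux
and a temperature. Thus each pair of adjacent polygons performs one
multiplication, and a chain of multiplications evaluates any polynomial.

Several ingredients have predecessors. It is known that a strong
incompressible drift confines diffusion to its first integrals
\cite{BHN,CKRZ,FS}; Lemma \ref{stir} is a variant for thin jets. Reduction
to ordinary differential equations by weakly connected, well mixed regions
is familiar for reaction--diffusion equations \cite{Fus,CP,Mor}. The
control of $M$ by a background temperature is taken from \cite{V,VS}. The
use of fast variables to store monomials goes back to Korzukhin, see
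\cite{VGW}. The Appendix is the Lyapunov--Perron method \cite{He,VI}. All
these steps are proved below in the form we need.

Sections \ref{problem}--\ref{results} state the problem and the results.
Sections \ref{linear} and \ref{spectrum} construct the stirring flow.
Section \ref{manifold} derives \eqref{quad}, Section \ref{control} shows
that $M$ and $f$ are free, and Section \ref{quadratic} chooses them. The
proof is assembled in Section \ref{proofs}. The letters $C,c$ denote
positive constants that do not depend on $d$, on the strength of the
stirring, or on $\nu$ and $\gamma$.

\section{Statement of the problem}\label{problem}

In $\Omega=(0,\pi)\times(0,h)$ the velocity $\bv=(v_1,v_2)$ and the
temperature $u$ satisfy
\begin{gather}
 \bv_t+(\bv\cdot\nabla)\bv=\nu\Delta\bv-\nabla p
   +\kappa(1+\gamma g_1)(u-u_0)\be,\qquad \nabla\cdot\bv=0,\label{OB1}\\
 u_t+\bv\cdot\nabla u=\Delta u+\eta,\label{OB2}\\
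 v_1=\partial_xv_2=u_x=0\quad\text{at }x=0,\pi,\label{BC1}\\
 \bv=0\ \text{ at }y=0,h,\qquad
 u_y=\beta u\ \text{ at }y=0,\qquad u_y=\beta_1u\ \text{ at }y=h.\label{BC2}
\end{gather}
Here $\be=(0,1)$ and $\kappa>0$. The heat source $\eta$ and the function
$g_1$ are smooth and independent of time. As in \cite{V}, the parameter is
$\mathcal P=\{h,\nu,\gamma,\beta,\beta_1,u_0,\eta,g_1\}$.

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product
of $L^2(\Omega)$. Let $H$ be the space of divergence-free $L^2$ fields with
zero normal trace, $\mathbb P$ the Leray projection onto $H$, and $A$ the
Stokes operator for \eqref{BC1}, \eqref{BC2}. Reflection in the side walls
turns $\Omega$ into a periodic channel, so the usual theory applies
\cite[Ch.~III]{Tem}. The operator $A$ is self-adjoint and positive
definite, $D(A)\subset H^2$, and
$D(A^{3/4})\subset H^1\cap C(\bar\Omega)$. For $\beta>0>\beta_1$ the
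problem has unique global weak solutions. They form a semiflow
$S^t_{\mathcal P}$ in $\mathcal H=H\times L^2$, and by parabolic smoothing
$S^1_{\mathcal P}$ is continuous from $\mathcal H$ to
$\mathcal H_1=D(A^{3/4})\times L^2$. The Stokes velocity driven by a
temperature $w$ is denoted by
\[
 Bw=A^{-1}\mathbb P(w\be),\qquad B:L^2\to D(A).
\]

\section{RVF method}\label{rvf}

Let $\mathcal B^n$ be the closed unit ball of $\R^n$. We consider vector
fields with
\begin{equation}\label{inward}
 Q\in C^1(\mathcal B^n),\qquad Q(q)\cdot q<0\quad\text{for }|q|=1.
\end{equation}

\begin{definition}
A semiflow in $\mathcal H$ $\epsilon$-realizes $Q$ if there is an embedding
$Z:\mathcal B^n\to\mathcal H$ of class $C^{1+\alpha}$, $\alpha>0$, whose
image is locally invariant and locally attracting, and on which the
semiflow is given by
\[
 \dot q=Q(q)+\tilde Q(q),\qquad |\tilde Q|_{C^1(\mathcal B^n)}<\epsilon .
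\]
\end{definition}

Local invariance means that a trajectory can leave the manifold only by
leaving a given open neighborhood of it. Our manifolds are positively
invariant, which is stronger.

\section{Main results}\label{results}

\begin{theorem}\label{main}
For every $n$, every $Q$ satisfying \eqref{inward} and every $\epsilon>0$,
there is a parameter $\mathcal P$ such that $S^t_{\mathcal P}$
$\epsilon$-realizes $Q$.

The numbers $h,\kappa>0$ may be prescribed. Once $\beta=-\beta_1>0$ and
$g_1$ have been chosen, any sufficiently large $\nu$ and any sufficiently
small $\gamma>0$ will do, with suitable $u_0$ and $\eta$. The embedding is
of class $C^{1,1}$, and its image attracts a neighborhood exponentially.
\end{theorem}

This contains the main theorem of \cite{V}, where
$\sup|\nabla Q|<1$ is assumed as well. The perturbation $\gamma g_1$ of
gravity is as small as we wish in any $C^m$ norm. The reference temperature
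$u_0$ is of order $\nu/(\kappa\gamma)$, and this is how so small a
perturbation drives the stirring. The second theorem of \cite{V} follows in
the usual way.

\begin{theorem}\label{hyp}
Let a $C^1$ vector field on a closed manifold have a compact hyperbolic
invariant set. For some $\mathcal P$, the dynamics on this set is orbitally
topologically equivalent to that of $S^t_{\mathcal P}$ on a compact
invariant set.
\end{theorem}

\section{Linearization of the problem}\label{linear}

Let $\bV=(V_1,V_2)\in C_c^\infty(\Omega)$ be divergence-free, and let
$U,\eta_1\in C_c^\infty(\Omega)$. Any such $\bV$ can be driven by a
vertical force. Indeed, put $p_0=\int_0^x\Delta V_1\,dx'$ and
$g_0=\partial_yp_0-\Delta V_2$. Then $-\Delta\bV+\nabla p_0=g_0\be$, that
is, $A\bV=\mathbb P(g_0\be)$. Choose
\begin{equation}\label{param}
 \beta_1=-\beta<0,\quad u_0=\frac{\nu}{\kappa\gamma},\quad g_1=U-g_0,\quad
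 \eta=\frac\nu\kappa(\bV\cdot\nabla U-\Delta U+\eta_1),
\end{equation}
and substitute $\bv=\bV+\tilde\bv$, $u=\frac\nu\kappa(U+w)$. The buoyancy
force becomes
\[
 \nu\bigl(w+g_0-\gamma^{-1}+\gamma g_1(U+w)\bigr)\be .
\]
Its constant part is a gradient. Hence \eqref{OB1}--\eqref{BC2} is
equivalent to
\begin{align}
 \nu^{-1}\tilde\bv_t+A\tilde\bv
  &=\mathbb P\bigl(w\be+\gamma g_1(U+w)\be
     -\nu^{-1}(\bv\cdot\nabla)\bv\bigr),\label{veq}\\
 w_t+Lw&=\eta_1-\tilde\bv\cdot\nabla U-\dv(w\tilde\bv).\label{weq}
\end{align}
Here $L=-\Delta+\bV\cdot\nabla$, with the boundary conditions of $u$, and
$\dv\mathbf f$ denotes the functional
$\varphi\mapsto-\ip{\mathbf f}{\nabla\varphi}$ on $H^1$. The adjoint $L^*$
is obtained by reversing $\bV$. Both operators satisfy the energy identity
\begin{equation}\label{energy}
 \ip{Lw}{w}=\|\nabla w\|^2+\beta\int_{y=0,h}w^2\,dx ,
\end{equation}
in which $\bV$ does not appear.

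\section{Spectrum of the operator $L$}\label{spectrum}

\subsection{Compartments}

Let $N=n+3n_1$. For $1\le m\le n_1$ write $m^-=n+n_1+m$ and
$m^+=n+2n_1+m$. A \emph{configuration} is a family of disjoint open simple
polygons $D_1,\dots,D_N$, the \emph{compartments}, with the following
properties. Their sides are parallel to the axes, their vertices have
dyadic coordinates, and their closures lie in $\Omega$. The closures are
disjoint, except that $D_{m^-}$ and $D_{m^+}$ meet along one common
horizontal side $I_m$, with $D_{m^+}$ above it. The exterior
$D_0=\Omega\setminus\bigcup\bar D_i$ is connected. We fix a configuration,
on which constants may depend.

Let $d$ be a small negative power of $2$, and put
\[
 T=\bigcup_{i\ge1}\partial D_i+(-d,d)^2,\qquad
 \chi_i=|D_i|^{-1/2}\mathbf 1_{D_i}\quad(1\le i\le N).
\]
Let $\rho_i(x,y)$ be the mean of $\chi_i$ over the square of side $2d$
centered at $(x,y)$. Then $\rho_i=\chi_i$ outside $T$, $|T|\le Cd$, and
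\begin{equation}\label{ramp}
 |\rho_i|\le C,\quad |\nabla\rho_i|\le Cd^{-1},\quad
 \|\nabla\rho_i\|\le Cd^{-1/2},\quad \ip{\rho_i}{\rho_j}=\delta_{ij}+O(d).
\end{equation}

\subsection{Main result on the spectrum}

\begin{proposition}\label{gap}
For every small $d$ there are $\bV$ and $\beta$ such that $L$ has a
spectral projection $P=\sum_{i=1}^N\ip{\cdot}{\theta_i^*}\theta_i$, with
$\ip{\theta_j}{\theta_i^*}=\delta_{ij}$, and
\begin{gather}
 \|\theta_i-\rho_i\|+\|\theta_i^*-\rho_i\|\le Cd,\quad
 \|L\theta_i\|\le Cd^{-1},\quad
 \|\nabla\theta_i^*\|\le Cd^{-1/2},\label{modes}\\
 \|e^{-tL}(I-P)\|\le Ce^{-ct/d^2}\qquad(t\ge0),\label{decay}\\
 \int_0^\infty e^{ct/(2d^2)}\|e^{-tL}(I-P)\|_{L^\infty\to L^2}\,dt
   \le Cd^{5/2}.\label{gain}
\end{gather}
\end{proposition}

We first show that infinitely strong stirring gives a self-adjoint
operator. We then prove the estimates for that operator and transfer them
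to $L$.

\subsection{The limit of strong stirring}

A \emph{cell} is a closed square of the grid $d^3\mathbb Z^2$ contained in
$\Omega\setminus T$. Let $\Gamma$ be the union of the edges of all cells.
For small $d$ the sets $\Gamma_i=\Gamma\cap D_i$, $0\le i\le N$, are
connected, and $\partial T\subset\Gamma$. Put
\[
 \mathcal I=\{w\in H^1(\Omega):\ w=0\text{ at }y=0,h,\
   w\text{ is constant on each }\Gamma_i\}.
\]
This space is dense in $L^2$ and contains the $\rho_i$. The form
$\|\nabla w\|^2$ on $\mathcal I$ defines a positive self-adjoint operator
$L_\infty$ with compact resolvent.

Let $\Psi=\pm1$ on the cells, as on a chessboard, and $\Psi=0$ elsewhere.
Let $\Psi_k$ be its mollification at scale $1/k$. For large $k$, let $L_k$
be the operator $L$ with
\[
 \bV=k\nabla^\perp\Psi_k,\qquad\beta=k .
\]
This flow is supported within distance $1/k$ of $\Gamma$.

\begin{lemma}\label{stir}
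For fixed $d$ and $t>0$, we have $\|e^{-tL_k}-e^{-tL_\infty}\|\to0$ as
$k\to\infty$.
\end{lemma}

\begin{proof}
Since $e^{-tL_\infty}$ is compact, it suffices to show that
$f_k\rightharpoonup f$ in $L^2$ implies
$e^{-tL_k}f_k\to e^{-tL_\infty}f$ along a subsequence. Put
$w_k(\tau)=e^{-\tau L_k}f_k$. By \eqref{energy}, $w_k$ is bounded in
$L^\infty(0,t;L^2)\cap L^2(0,t;H^1)$, and a subsequence converges weakly to
some $w$ that vanishes at $y=0,h$.

Test the equation with $\varphi\in C_c^\infty(\Omega\times(0,t))$, divide
by $k$, and integrate by parts. This gives
$\iint\Psi_k\nabla^\perp\varphi\cdot\nabla w_k=O(1/k)$, and so
$\iint\Psi\,\nabla^\perp\varphi\cdot\nabla w=0$. The function $\Psi$ jumps
across every edge. Taking $\varphi$ supported near an interior point of an
edge and using Green's formula, we find that the tangential derivative of
$w$ vanishes there. Thus, for almost every $\tau$, $w(\tau)$ is constant on
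each edge. Its trace on the boundary of a cell lies in $H^{1/2}$ and
therefore has no jumps. Hence $w(\tau)\in\mathcal I$.

Functions that are locally constant near $\Gamma$ are dense in
$\mathcal I$. For such a test function $\varphi$ and large $k$, the drift
and boundary terms vanish:
\[
 \ip{w_k(\tau)}{\varphi}
 =\ip{f_k}{\varphi}-\int_0^\tau\ip{\nabla w_k}{\nabla\varphi}.
\]
It follows that $w_k(\tau)\rightharpoonup w(\tau)=e^{-\tau L_\infty}f$ for
every $\tau\in[0,t]$.

Away from $\Gamma$ the $w_k$ solve the heat equation, so they converge
pointwise there by interior estimates. They are bounded in
$L^4(\Omega\times(0,t))$ by Ladyzhenskaya's inequality, so they converge in
$L^2(\Omega\times(0,t))$. As $\|w_k(\tau)\|$ is nonincreasing,
$\limsup\|w_k(t)\|^2\le a^{-1}\int_{t-a}^t\|w\|^2$ for $0<a<t$. Letting
$a\to0$ shows that the weak convergence of $w_k(t)$ is strong.
\end{proof}

\subsection{The limit operator}

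Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $L_\infty$, and
let $P_\infty$ be the orthogonal projection onto the first $N$
eigenfunctions.

\begin{lemma}\label{limit}
We have $\lambda_N\le Cd^{-1}$, $\lambda_{N+1}\ge2cd^{-2}$ and
$\|(I-P_\infty)\rho_i\|\le Cd$. Moreover,
$\|z\|_{L^1}\le Cd^{3/2}\|\nabla z\|$ for all
$z\in\mathcal I\cap\ker P_\infty$.
\end{lemma}

\begin{proof}
For $w\in\mathcal I$ put
$\bar w=\sum_{i\ge1}w|_{\Gamma_i}\mathbf 1_{D_i}$. Integration of $w_y$
across the strip $0<y<d^3$ gives
$\bigl|w|_{\Gamma_0}\bigr|\le Cd^{3/2}\|\nabla w\|$. For $0\le i\le N$,
cover $D_i\cap T$ by squares of size comparable to $d$, and
$D_i\setminus T$ by squares of size comparable to $d^3$. Do this with
bounded overlap, and so that each square contains a segment of $\Gamma_i$
comparable to its side. The Poincar\'e inequality for $w-w|_{\Gamma_i}$ on
these squares gives
\[
 \|w-\bar w\|_{L^2(T)}\le Cd\|\nabla w\|,\qquad
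 \|w-\bar w\|_{L^2(\Omega\setminus T)}\le Cd^{3/2}\|\nabla w\|.
\]
Since $|T|\le Cd$, we obtain
\begin{equation}\label{poinc}
 \|w-\bar w\|\le Cd\|\nabla w\|,\qquad
 \|w-\bar w\|_{L^1}\le Cd^{3/2}\|\nabla w\|.
\end{equation}
The eigenvalue bounds follow from the min-max principle, applied to the
span of the $\rho_i$ and to the subspace $\bar w=0$, of codimension $N$.
Consequently
\[
 \|(I-P_\infty)\chi_i\|\le\|\chi_i-\rho_i\|
   +\lambda_{N+1}^{-1/2}\|\nabla\rho_i\|\le Cd^{1/2}.
\]
Now let $z\in\mathcal I\cap\ker P_\infty$. Then $\|z\|\le Cd\|\nabla z\|$
and
$\ip{\bar z}{\chi_i}=\ip{\bar z-z}{\chi_i}+\ip{z}{(I-P_\infty)\chi_i}$.
Together with \eqref{poinc} this yields
\begin{equation}\label{wires}
 \max_{0\le i\le N}\bigl|z|_{\Gamma_i}\bigr|+\|z\|_{L^1}
 \le Cd^{3/2}\|\nabla z\|.
\end{equation}

The distribution $\Delta\rho_i$ is a measure carried by the segments
parallel to the sides of $D_i$ at distance $d$. Its density with respect to
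length is $O(d^{-1})$. These segments lie in $\partial T\subset\Gamma$,
except for a bounded number of pieces of length $O(d)$ near the vertices.
On each such piece the trace inequality in a square of size $O(d)$ gives
$\int|z|\le C(\|z\|+d\|\nabla z\|)\le Cd\|\nabla z\|$. On the rest we use
\eqref{wires}. Thus
$|\ip{\nabla\rho_i}{\nabla z}|\le C\|\nabla z\|$. For
$z=(I-P_\infty)\rho_i$ the left side equals $\|\nabla z\|^2$. Hence
$\|\nabla z\|\le C$ and $\|z\|\le Cd$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Fix a small $d$. By Lemma \ref{stir} and the Laplace transform,
$(1+L_k)^{-1}\to(1+L_\infty)^{-1}$ in norm. So the resolvents converge
uniformly on a contour that separates $\lambda_1,\dots,\lambda_N$ from the
other eigenvalues \cite[Ch.~IV]{Kato}. The corresponding Riesz projections
$P_k$ have rank $N$ for large $k$, and $P_k\to P_\infty$,
$L_kP_k\to L_\infty P_\infty$ in norm. We take $L=L_k$ and $P=P_k$ with $k$
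large, depending on $d$.

By Lemma \ref{limit}, $P\rho_i$ and $P^*\rho_i$ are within $Cd$ of
$\rho_i$, and $\|LP\|\le Cd^{-1}$. Put $\theta_i^*=P^*\rho_i$. Since
$\ip{P\rho_j}{\theta_i^*}=\delta_{ij}+O(d)$, the dual basis $\theta_j$ of
the range of $P$ is within $Cd$ of $P\rho_j$. Also
$\|\nabla\theta_i^*\|^2\le\ip{L^*\theta_i^*}{\theta_i^*}\le Cd^{-1}$ by
\eqref{energy}. This proves \eqref{modes}.

Next, $\|e^{-d^2L_\infty}(I-P_\infty)\|\le e^{-2c}$, so
$\|e^{-d^2L_k}(I-P_k)\|\le e^{-c}$ for large $k$. Iterating, and using
$\|e^{-tL_k}\|\le1$, we get \eqref{decay}. Finally, by duality, Lemma
\ref{limit} and the spectral theorem,
\[
 \|e^{-tL_\infty}(I-P_\infty)\|_{L^\infty\to L^2}
 \le Cd^{3/2}\|L_\infty^{1/2}e^{-tL_\infty}(I-P_\infty)\|
 \le Cd^{3/2}t^{-1/2}e^{-ct/d^2}.
\]
Thus \eqref{gain} holds for $L_\infty$. It holds for large $k$ by dominated
convergence, with \eqref{decay} as the majorant.
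\end{proof}

\section{Finite dimensional invariant manifold}\label{manifold}

\subsection{An abstract lemma}

Consider an autonomous linear equation $\dot\zeta=\Lambda\zeta+Jg$ in a
Hilbert space $E$, whose input $g$ takes values in a Banach space $Y$.
Suppose that every initial value and every continuous input determine a
unique continuous solution, linear in these data. We call the equation
\emph{$(\sigma_0,C_0)$-stable} if, for $t\ge t_0$,
\begin{equation}\label{stable}
 \|\zeta(t)\|\le C_0\Bigl(e^{-\sigma_0(t-t_0)}\|\zeta(t_0)\|
   +\sup_{t_0\le\tau\le t}e^{-\sigma_0(t-\tau)}\|g(\tau)\|_Y\Bigr).
\end{equation}

\begin{lemma}\label{inv}
Let $Q_0$ be a polynomial field satisfying \eqref{inward}. There is
$\sigma_0>0$, and for all $C_0\ge1$, $\epsilon>0$ there is $\delta_0>0$,
with the following property. Consider a system
\begin{equation}\label{abs}
 \dot q=Q_0(q)+F(q,\zeta),\qquad \dot\zeta=\Lambda\zeta+JG(q,\zeta)
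\end{equation}
whose linear equation is $(\sigma_0,C_0)$-stable. Let $F$ and $G$ be
continuous polynomial maps into $\R^n$ and $Y$, with $C^1$ norms less than
$\delta_0$ on $\{|q|\le2,\ \|\zeta\|\le2\}$. Then \eqref{abs} has a
positively invariant $C^{1,1}$ graph $\zeta=W(q)$, $q\in\mathcal B^n$. It
attracts a neighborhood exponentially, and
$|F(\cdot,W(\cdot))|_{C^1(\mathcal B^n)}<\epsilon$.
\end{lemma}

The proof is in the Appendix. We shall apply the lemma to the direct sum of
three linear equations:
\begin{gather}
 \xi\dot r+r=g,\qquad \nu^{-1}\hat\bv_t+A\hat\bv=\mathbf g,\label{fast1}\\
 z_t+Lz=(I-P)\bigl(d^{-5/2}\phi+d^{-1}\dv\mathbf f\bigr).\label{fast2}
\end{gather}
Here $r,g\in\R^{3n_1}$, $\hat\bv\in D(A^{3/4})$, $\mathbf g\in H$,
$z\in\ker P\subset L^2$, $\phi\in L^\infty$ and $\mathbf f\in L^2$. The
operator $L$ is that of Proposition \ref{gap}. The projection $P$ acts on
$\dv\mathbf f$ because $\theta_i^*\in H^1$.

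\begin{lemma}\label{fast}
There is $C_0$, depending only on $\Omega$ and the configuration, such that
for every $\sigma_0>0$ the system \eqref{fast1}, \eqref{fast2} is
$(\sigma_0,C_0)$-stable whenever $\xi$, $\nu^{-1}$ and $d$ are small
enough.
\end{lemma}

\begin{proof}
For \eqref{fast1} use Duhamel's formula and
$\|A^{3/4}e^{-tA}\|\le Ct^{-3/4}e^{-ct}$. In \eqref{fast2} let
$\sigma_0\le c/(2d^2)$. The contributions of the initial value and of
$\phi$ are bounded by \eqref{decay} and \eqref{gain}. For $\mathbf f$,
divide $[t_0,t]$, going back from $t$, into intervals of length $d^2$, the
last possibly shorter. On each interval, the solution of
$\psi_t+L\psi=d^{-1}\dv\mathbf f$ with zero initial value satisfies
$\|\psi\|\le\sup\|\mathbf f\|$, by \eqref{energy}. By \eqref{decay}, the
$j$-th interval therefore contributes to $\|z(t)\|$ at most
$Ce^{-cj}\sup\|\mathbf f\|$, the supremum being taken over that interval.
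Summation over $j$ gives \eqref{stable}.
\end{proof}

\subsection{Slow and fast variables}

Introduce $X\in\R^N$, $z\in\ker P$ and $\hat\bv\in D(A^{3/4})$ by
\begin{equation}\label{split}
 w=\sum_jX_j\theta_j+d^{4/3}z,\qquad
 \tilde\bv=\sum_jX_jB\theta_j+d^{7/6}\hat\bv .
\end{equation}
The exponents matter only through $1<\frac76<\frac43<\frac32$. Define
\begin{equation}\label{Mf}
 M_{ij}=-\ip{L\theta_j+B\theta_j\cdot\nabla U}{\theta_i^*},\qquad
 f_i=\ip{\eta_1}{\theta_i^*}.
\end{equation}
The normalized flux through $I_m$ is the linear form
\[
 \ell_m(X)=\tfrac12\bigl(|D_{m^-}||D_{m^+}|\bigr)^{-1/2}
   \sum_jX_j\int_{I_m}(B\chi_j)_2\,dx ,
\]
where the subscript $2$ denotes the vertical component. Put
\begin{equation}\label{K}
 K_i(X)=0\quad(i\le n+n_1),\qquad K_{m^\pm}(X)=\pm\,\ell_m(X)\,X_{m^\mp}.
\end{equation}

\begin{lemma}\label{reduce}
Suppose that $d|U|_{C^1}+\|\eta_1\|_{L^\infty}$ stays bounded as $d\to0$.
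For $\nu\ge\nu_0(d)$ and $\gamma\le\gamma_0(d)$, equations \eqref{veq},
\eqref{weq} take the form
\begin{align*}
 \dot X&=K(X)+MX+f+R,\\
 z_t+Lz&=(I-P)\bigl(d^{-5/2}G_0+d^{-1}\dv G_1\bigr),\\
 \nu^{-1}\hat\bv_t+A\hat\bv&=G_2 .
\end{align*}
Here $R,G_0,G_1,G_2$ are continuous polynomial maps of $(X,z,\hat\bv)$ into
$\R^N$, $L^\infty$, $L^2$ and $H$. They tend to zero in $C^1$ on bounded
sets as $d\to0$.
\end{lemma}

\begin{proof}
All terms have degree at most two, so bounds on bounded sets imply the same
bounds for the derivatives. On such sets $\tilde\bv=O(1)$ in $L^\infty$.
Pairing \eqref{weq} with $\theta_i^*$ and using \eqref{modes}, we get
\begin{align*}
 \dot X_i&=(MX+f)_i+\ip{w\tilde\bv}{\nabla\theta_i^*}
     -d^{7/6}\ip{\hat\bv\cdot\nabla U}{\theta_i^*}\\
  &=(MX+f)_i+\sum_{j,l}X_jX_l\ip{\theta_lB\theta_j}{\nabla\theta_i^*}
     +O(d^{1/6}).
\end{align*}
Replace $\theta_l$ by $\rho_l$, integrate by parts, and replace
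$\theta_i^*$ by $\rho_i$. By \eqref{ramp} and \eqref{modes},
\[
 \ip{\theta_lB\theta_j}{\nabla\theta_i^*}
 =-\ip{B\theta_j\cdot\nabla\rho_l}{\rho_i}+O(d^{1/2}).
\]
The last inner product is antisymmetric in $i,l$. It vanishes unless
$\{i,l\}=\{m^-,m^+\}$ for some $m$, and then its integrand is supported
within $O(d)$ of $I_m$. The neighborhoods of the two ends of $I_m$
contribute $O(d)$. In the rest of this layer
\[
 \rho_{m^\pm}=|D_{m^\pm}|^{-1/2}\Bigl(\frac12\pm\frac{y-y_m}{2d}\Bigr),
 \qquad|y-y_m|<d,
\]
where $y_m$ is the height of $I_m$. Since $B\theta_j\to B\chi_j$ uniformly,
the quadratic term tends to \eqref{K}. Thus $R\to0$.

Put $\rho=\sum_jX_j\rho_j$, so that $\|w-\rho\|=O(d)$. Applying $I-P$ to
\eqref{weq} gives the second equation, with
\[
 G_0=d^{7/6}\bigl(\eta_1-\tilde\bv\cdot\nabla(U+\rho)\bigr)=O(d^{1/6}),
 \qquad G_1=-d^{-1/3}(w-\rho)\tilde\bv=O(d^{2/3}).
\]
Finally, \eqref{veq} gives the third equation, with
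\[
 G_2=d^{1/6}\mathbb P(z\be)+d^{-7/6}\mathbb P\Bigl(\gamma g_1(U+w)\be
   -\nu^{-1}(\bv\cdot\nabla)\bv-\nu^{-1}\sum_j\dot X_jB\theta_j\Bigr),
\]
where $\dot X$ stands for the right side of the first equation. For fixed
$d$, the second term tends to zero as $\gamma,\nu^{-1}\to0$.
\end{proof}

\section{Control of linear terms}\label{control}

We now choose the configuration.

\begin{lemma}\label{config}
For all $n,n_1\ge1$ there is a configuration such that
\begin{itemize}
\item[(a)] the forms $X_1,\dots,X_n$ and $\ell_m(X),X_{m^-},X_{m^+}$,
$1\le m\le n_1$, are coordinates in $\R^N$;
\item[(b)] the map
$U\mapsto\bigl(\ip{B\chi_j\cdot\nabla U}{\chi_i}\bigr)_{i,j}$ takes
$C_c^\infty(\Omega)$ onto the space of $N\times N$ matrices.
\end{itemize}
\end{lemma}

\begin{proof}
Take disjoint closed rectangles in $\Omega$, which we call blocks, and cut
some of them in half horizontally. Denote the pieces by $\Pi_j$. We claim
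that the functions $b_j=(B\mathbf 1_{\Pi_j})_2$ are linearly independent on
every nonempty open set outside the blocks.

Let $w=\sum a_j\mathbf 1_{\Pi_j}$ and $b=\sum a_jb_j$. Eliminating the
pressure from the Stokes equations gives $\Delta^2b=-w_{xx}$. So $b$ is
analytic in the complement of the blocks, which is connected. If $b$
vanishes on an open part of this complement, it vanishes on all of it. Test
the equation with $x^2\varphi$ and $x^2y\varphi$, where
$\varphi\in C_c^\infty(\Omega)$ equals $1$ near one block and $0$ near the
others. The bilaplacians of these test functions are supported where $b=0$.
Hence $\int w=\int yw=0$ over that block, and $w=0$ on it. This proves the
claim.

Recall that if continuous functions $b_1,\dots,b_s$ are independent on an
open set, then $\det(b_j(\mathbf x_l))\ne0$ for some points
$\mathbf x_1,\dots,\mathbf x_s$ of that set, and for all nearby points.

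Start with disjoint squares $\Pi_1,\dots,\Pi_{n+n_1}$. By the claim there
are points $\mathbf x_1,\dots,\mathbf x_{n_1}$ outside them with
$\det(b_{n+j}(\mathbf x_m))\ne0$. Put a small block at each $\mathbf x_m$
and cut it along $I_m$ into $\Pi_{m^-}$ and $\Pi_{m^+}$. If these blocks
are small enough, the $n_1\times n_1$ matrix
$(\int_{I_m}b_{n+j}\,dx)$ is invertible. This is (a) for the pieces
$\Pi_i$.

Each $\Pi_i$ has a free horizontal side. Choose disjoint small open
rectangles outside the blocks, one based on the middle of each of these $N$
sides. In the $i$-th rectangle choose points
$\mathbf x_{i1},\dots,\mathbf x_{iN}$, with distinct abscissae, such that
$\det(b_j(\mathbf x_{il}))_{j,l}\ne0$. Form $D_i$ by attaching to $\Pi_i$
thin vertical teeth whose flat tips are centered at these points. All
coordinates can be taken dyadic. As the teeth get thinner,
$B\mathbf 1_{D_j}\to B\mathbf 1_{\Pi_j}$ uniformly. So for thin teeth all
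the above determinants remain nonzero, and (a) holds.

By the divergence theorem,
\[
 \ip{B\chi_j\cdot\nabla U}{\chi_i}
 =|D_i|^{-1/2}\int_{\partial D_i}U\,B\chi_j\cdot\mathbf n .
\]
A narrow bump $U$ at $\mathbf x_{il}$ gives a matrix whose only nonzero row
is the $i$-th. After normalization, that row is as close as we wish to
$((B\chi_j)_2(\mathbf x_{il}))_j$. For $l=1,\dots,N$ these rows form a
basis of $\R^N$, and (b) follows.
\end{proof}

\begin{lemma}\label{free}
For this configuration, let $M$ and $f$ be given. For all small $d$ there
are $U,\eta_1\in C_c^\infty(\Omega)$ that satisfy \eqref{Mf}, with
$d|U|_{C^1}+\|\eta_1\|_{L^\infty}$ bounded as $d\to0$.
\end{lemma}

\begin{proof}
Fix a subspace of $C_c^\infty(\Omega)$ on which the map in (b) is an
isomorphism. Since $\theta_i,\theta_i^*\to\chi_i$ in $L^2$, the maps
$U\mapsto(\ip{B\theta_j\cdot\nabla U}{\theta_i^*})$ on this subspace have
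uniformly bounded inverses. The required value is
$(-M_{ij}-\ip{L\theta_j}{\theta_i^*})=O(d^{-1})$. Likewise, take $\eta_1$
in the span of fixed functions $\omega_j\in C_c^\infty(D_j)$ with
$\ip{\omega_j}{\chi_j}=1$.
\end{proof}

\section{Quadratic systems}\label{quadratic}

Let $Q_0$ be a polynomial field in $\R^n$. List the monomials of degree at
most $\max(1,\deg Q_0)$, in order of degree, as
$\mu_0=1,\mu_1,\dots,\mu_{n_1}$. Then
\[
 Q_0=\sum_{m=0}^{n_1}a_m\mu_m\quad(a_m\in\R^n),\qquad
 \mu_m=q_{i(m)}\,\mu_{j(m)},\quad j(m)<m\quad(m\ge1).
\]
Use the configuration of Lemma \ref{config} for these $n$ and $n_1$.

\begin{lemma}\label{poly}
For $0<\delta<1$ put $\xi=\delta^{3n_1+1}$. There are $M$, $f$ and a
polynomial change of variables $X\mapsto(q,r)\in\R^n\times\R^{3n_1}$, with
polynomial inverse, that transform \eqref{quad} into
\[
 \dot q=Q_0(q)+O(\delta),\qquad \xi\dot r+r=O(\delta).
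\]
The remainders are polynomials in $(q,r)$ with coefficients $O(\delta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{config}(a) we may use the coordinates $q=(X_1,\dots,X_n)$ and
\[
 s_{3m-2}=\ell_m(X),\qquad s_{3m-1}=X_{m^-},\qquad
 s_{3m}=\xi^{-1}X_{m^+}\qquad(1\le m\le n_1).
\]
Put $s_0=1$ and
\[
 \Phi_{3m-2}=q_{i(m)},\qquad\Phi_{3m-1}=s_{3j(m)},\qquad
 \Phi_{3m}=s_{3m-2}\,s_{3m-1}.
\]
By \eqref{K}, the form $K$ contributes nothing to $\dot q$ and exactly
$\Phi_{3m}$ to $\xi\dot s_{3m}$. To the other $\dot s_l$ it contributes
polynomials whose coefficients are bounded as $\xi\to0$. The affine part of
\eqref{quad} is arbitrary, so we can choose it to get
\[
 \dot q=\sum_{m=0}^{n_1}a_ms_{3m},\qquad
 \xi\dot s_l+s_l=\Phi_l(q,s)+O(\xi)\qquad(1\le l\le3n_1).
\]
Each $\Phi_l$ depends only on $q$ and on the $s_{l'}$ with $l'<l$. So the
equation $s=\Phi(q,s)$ has a unique solution $\bar s(q)$, which is
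polynomial, and $\bar s_{3m}=\mu_m$. Define $r$ by
\[
 s_l=\bar s_l(q)+\delta^{3n_1+1-l}r_l .
\]
Then $\dot q=Q_0(q)+O(\delta)$, and the triangular form of $\Phi$ gives
$\Phi_l(q,s)-\bar s_l(q)=O(\delta^{3n_1+2-l})$. Therefore
\[
 \delta^{3n_1+1-l}(\xi\dot r_l+r_l)=O(\delta^{3n_1+2-l})+O(\xi),
\]
and so $\xi\dot r_l+r_l=O(\delta)$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We make the choices in the following order.

\emph{Step 1.} Take a polynomial field $Q_0$ that satisfies \eqref{inward}
and $|Q-Q_0|_{C^1(\mathcal B^n)}<\epsilon/2$. It determines $n_1$ and the
configuration, and hence the constant $C_0$ of Lemma \ref{fast}. Lemma
\ref{inv}, with $\epsilon/2$ in place of $\epsilon$, gives $\sigma_0$ and
$\delta_0$.

\emph{Step 2.} Fix $\delta$ so small that $\xi$ is admissible in Lemma
\ref{fast} and the remainders in Lemma \ref{poly} have $C^1$ norms below
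$\delta_0/2$ for $|q|,|r|\le2$. This fixes $M$, $f$ and the variables
$(q,r)$.

\emph{Step 3.} For small $d$, take $\bV,\beta$ from Proposition \ref{gap}
and $U,\eta_1$ from Lemma \ref{free}. Take $\nu$ large and $\gamma$ small,
and define the other parameters by \eqref{param}. By Lemmas \ref{reduce}
and \ref{poly}, the OB equations have the form \eqref{abs} in the variables
$q$ and $\zeta=(r,\hat\bv,z)$, with linear equation \eqref{fast1},
\eqref{fast2}. The change $X\mapsto(q,r)$ is already fixed. So the
contributions of $R,G_0,G_1,G_2$ to $F$ and $G$ tend to zero in $C^1$ as
$d\to0$, and for small $d$ Lemma \ref{inv} applies.

The variables $(q,\zeta)$ are global coordinates in $\mathcal H_1$.
Solutions of \eqref{abs} are weak solutions of the OB equations, and hence
trajectories of $S^t_{\mathcal P}$. The graph of $W$ thus gives a $C^{1,1}$
map $Z:\mathcal B^n\to\mathcal H_1\subset\mathcal H$ with positively
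invariant image. It is an embedding into $\mathcal H$, because
$q_i=\ip{\kappa u/\nu-U}{\theta_i^*}$ is a continuous affine left inverse.
On the image,
\[
 \dot q=Q_0(q)+F(q,W(q)),
\]
and the right side is within $\epsilon$ of $Q$ in $C^1(\mathcal B^n)$. The
image attracts an open neighborhood in $\mathcal H_1$ exponentially. The
preimage of that neighborhood under $S^1_{\mathcal P}$ is a neighborhood in
$\mathcal H$ with the same property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Embed the manifold in the interior of some $\mathcal B^n$. Extend the field
to a field $Q$ that satisfies \eqref{inward} and strongly contracts the
normal directions. The given set is hyperbolic for $Q$. By structural
stability \cite[\S18.2]{KH}, every field sufficiently $C^1$-close to $Q$
has a compact invariant set with orbitally topologically equivalent
dynamics. Now apply Theorem \ref{main}.
\end{proof}

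\section{Conclusion}

The universality of the OB equations does not require a degenerate
convective instability. Stirring supplies any number of slow temperatures,
the heat source couples them linearly, and transport between neighboring
compartments multiplies them. As in \cite{V}, the attraction is only local.
We have not estimated the sizes of the parameters, and the argument does
not cover the case $g_1=0$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{inv}]
Cut off $Q_0$ outside $|q|\le2$, and let $\mu\ge1$ be a Lipschitz constant
of the resulting field. Put $\sigma=4\mu$ and $\sigma_0=9\mu$. Multiply $F$
and $G$ by a fixed smooth function of $|q|^2$ and $\|\zeta\|^2$ that equals
$1$ for $|q|\le3/2$, $\|\zeta\|\le1$, and is supported in $|q|<2$,
$\|\zeta\|<2$. The new maps are globally $C^{1,1}$. Their sizes and
Lipschitz constants, for the norm $|q|+\|\zeta\|$, are at most
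$\delta_1=C\delta_0$. We require
\begin{equation}\label{contr}
 (\mu+\delta_1)/\sigma+C_0\delta_1\le1/2 .
\end{equation}
The truncated system has unique global forward solutions, by
\eqref{stable}, \eqref{contr} and contraction with the weight
$e^{-\sigma t}$.

\emph{Existence.} For functions on $(-\infty,0]$ put
$\|g\|_a=\sup_{t\le0}e^{at}\|g(t)\|$, where $0\le a<\sigma_0$. Let
$t_0\to-\infty$ in \eqref{stable}. We find that for a continuous input with
$\|g\|_a<\infty$ the linear equation has a unique solution $\mathcal Gg$ of
finite norm, and that $\|\mathcal Gg\|_a\le C_0\|g\|_a$. So the backward
solutions $\omega=(q,\zeta)$ with $q(0)=q_0$ and
$\|\omega\|_\sigma<\infty$ are the solutions of
\begin{equation}\label{LP}
 q(t)=q_0+\int_0^t\bigl(Q_0(q)+F(q,\zeta)\bigr)d\tau,\qquad
 \zeta=\mathcal G\,G(q,\zeta).
\end{equation}
By \eqref{contr}, the right side contracts by the factor $1/2$ in both
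$\|\cdot\|_\sigma$ and $\|\cdot\|_{2\sigma}$. Let $\omega(q_0)$ be its
fixed point, and put $W(q_0)=\zeta(0)$. Then
\[
 \|\zeta(t)\|\le C_0\delta_1,\qquad
 \|\omega(q_0+b)-\omega(q_0)\|_\sigma\le2|b|,\qquad
 \operatorname{Lip}W\le2C_0\delta_1\le1 .
\]
A time shift of a backward solution of finite norm again has finite norm.
Hence the graph of $W$ over $\R^n$ is invariant.

\emph{Smoothness.} The linearization of \eqref{LP} at $\omega(q_0)$ is also
a contraction in both norms. Let $\omega'b$ be its solution with datum $b$.
The remainder $\omega(q_0+b)-\omega(q_0)-\omega'b$ solves the linearized
equation with datum zero and with an extra term in the nonlinearities. By
Taylor's formula this term has size at most $C'|b|^2e^{-2\sigma t}$, with
$C'$ independent of $q_0$. So the remainder is $O(|b|^2)$ in
$\|\cdot\|_{2\sigma}$, uniformly in $q_0$. Such a uniform first order
expansion implies $W\in C^{1,1}$. In addition,
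$|F(\cdot,W(\cdot))|_{C^1}\le C\delta_1<\epsilon$ for small $\delta_0$.

\emph{Attraction.} Let $(q,\zeta)$ be a solution on $[0,t_1]$. Let
$(\bar q,\bar\zeta)$ be the solution on the graph with
$\bar q(t_1)=q(t_1)$, and put
\[
 \Theta=\sup_{0\le t\le t_1}e^{\sigma t}
   \bigl(|q-\bar q|+\|\zeta-\bar\zeta\|\bigr).
\]
Estimate $q-\bar q$ backward from $t_1$, and $\zeta-\bar\zeta$ forward from
$0$ by \eqref{stable}. By \eqref{contr},
$\Theta\le\Theta/2+C_0\|\zeta(0)-\bar\zeta(0)\|$. Therefore
\begin{equation}\label{attr}
 \|\zeta(t_1)-W(q(t_1))\|
 \le2C_0\bigl(\|\zeta(0)\|+C_0\delta_1\bigr)e^{-\sigma t_1}.
\end{equation}

\emph{Removal of the cutoff.} Choose $r_0\in(1,3/2)$ such that
$Q_0(q)\cdot q<0$ for $1\le|q|\le r_0$. For small $\delta_0$ the field
$Q_0+F$ also points strictly inward on this shell, uniformly in $\zeta$.
The open set $\{|q|<r_0,\ \|\zeta\|<1/(2C_0)\}$ then contains the graph
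over $\mathcal B^n$. A solution starting in this set keeps $|q|<r_0$, and
keeps $\|\zeta\|\le1$ by \eqref{stable}. So it solves the original system
\eqref{abs}. Its component $q$ enters $\mathcal B^n$ within a bounded time
and never leaves it. Together with \eqref{attr}, this proves the lemma.
\end{proof}

\end{document}
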